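# Exact lattice dependence of the low-temperature thermodynamics of two-dimensional mixed spin magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-dimensional Heisenberg magnets in which quantum spins have only classical neighbours are treated analytically at low temperature. For any periodic lattice, the absolute amplitudes of the correlation length and of the susceptibility are expressed through the resistances of the corresponding electrical network. When all bonds are equivalent, the first correction to asymptotic scaling is also obtained, and the specific heat is shown to have no term linear in temperature. The constants are evaluated for the decorated and alternating square and honeycomb lattices. Rescaling the temperature by the stiffness does not remove the lattice dependence, and the rescaling that does so for the susceptibility is given. Finally, the large spins are quantised and the crossover to the quantum regime is calculated.

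## I. Introduction

Layered bimetallic compounds, such as the Mn–Cu oxamate and Fe–Ru oxalate networks, contain two spins of very different lengths. Mombelli et al. [1] treated the large spin $S$ as a classical vector, traced out the small spin $s$, and simulated the resulting model on four lattices:

- (a) and (c): square and honeycomb lattices of classical spins, with a quantum spin on each link;
- (b) and (d): square and honeycomb lattices on which the two species alternate.

They argued that at low temperature the lattice should enter only through the stiffness $\tilde J$, but could not confirm this quantitatively for the susceptibility. They also observed a collapse of the specific heats after subtracting a local quantum term. The leading temperature dependence on lattice (c) had been tested earlier [2], and later work on that lattice dealt with anisotropy [3].

More is known for purely classical spins. The mass gap of the continuum O(3) model is known exactly [4]. Its relation to the lattice coupling is known to three loops for general nearest-neighbour pair interactions on the square lattice, and to four loops for the standard one [5,6]. For the standard interaction on the triangular and honeycomb lattices the leading amplitude is known [7]. Exponential decay at all temperatures and the existence of the continuum limit have recently been proved for the nearest-neighbour classical model [8].

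Here we determine the lattice dependence of the mixed models analytically. We set $k_B=1$ and
$$K=JSs/T,\qquad y=2\pi\tilde J/T=pK .$$
The correlation length, and the susceptibility and specific heat per classical spin, are
$$\xi=\frac{\mathrm e}{8}\,\ell\,\frac{\mathrm e^{y}}{y}\Big[1+\frac ay+O(y^{-2})\Big],\tag{1}$$
$$\chi T=\frac{\mu_B^2}{3}\,A\,\nu M^2\,\frac{\xi^2}{y^2}\Big[1-\frac2y+O(y^{-2})\Big],\tag{2}$$
$$c_V=1+\frac{c}{y^2}+O(y^{-3}).\tag{3}$$
Here $\nu$ is the density of classical spins, $M$ is the moment defined in eq. (16), and $A$ is universal. The other constants are listed in table I.

| lattice | $z$ | $n$ | $p$ | $\ell$ | $\nu\ell^2$ | $a$ | $c$ |
|---|---|---|---|---|---|---|---|
| (a) | 4 | 2 | $\pi$ | $1/\sqrt{32}$ | $1/32$ | $\pi^2/8-1/2$ | 1.27 |
| (b) | 4 | 4 | $2\pi$ | $1/8$ | $1/64$ | $\pi^2/3-\pi/2-1/2$ | 0.93 |
| (c) | 3 | 2 | $\pi/\sqrt3$ | $1/4$ | $1/(12\sqrt3)$ | 0.703 | 1.12 |
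| (d) | 3 | 3 | $2\pi/\sqrt3$ | $1/\sqrt{48}$ | $1/(24\sqrt3)$ | 1.000 | 1.08 |

*Table I. The constants for any quantum spin $s$. A classical site has $z$ neighbours and a quantum site has $n$. The length $\ell$ is in units of the distance between nearest classical spins.*

Lattice (a) belongs to the class treated in [5]. To our knowledge, the other rows, the general formulas (13) and (15), and the crossover formula (20) are new.

The calculation has the same status as the known exact formula for the quantum antiferromagnet [9], whose matching method we borrow. It assumes that the spin wave series is asymptotic and can be differentiated, and that long distances are described by the continuum O(3) model, with the mass gap of [4]. It is not a mathematically rigorous proof. Three convergent honeycomb sums are evaluated numerically from their first terms. No simulation is used.

Section II maps the model onto a classical one on the full lattice. Section III derives the thermodynamics, and section IV summarises the consequences.

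## II. The model

The Hamiltonian is $JS\sum_{\langle jq\rangle}\mathbf m_j\cdot\mathbf s_q$ with $J>0$, where $\mathbf m_j$ is a unit vector and $\mathbf s_q$ is a spin-$s$ operator. Sites of either kind are denoted by $u,v$, and bonds by $e,f$. A bond has vector $\mathbf b_e$ and unit direction $\hat{\mathbf b}_e$.

We call a connected periodic lattice *regular* if all its bonds are equivalent by symmetry, each site is the barycentre of its neighbours, and there is a rotation symmetry of order at least three. Lattices (a)–(d) are regular. We assume regularity except in the derivation of eq. (15).

Let $W_q=|\sum_{j\sim q}\mathbf m_j|=n-\delta_q$. Tracing out $\mathbf s_q$ gives the weight $\mathrm e^{KW_q}$, up to relative terms $O(\mathrm e^{-KW_q/s})$ which do not affect the expansion in $1/K$. A classical unit vector placed at $q$ with coupling $\beta$ would instead give $\mathrm e^{\beta W_q}/(2\beta W_q)$. The two weights are related by
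$$KW=\ln\frac{\mathrm e^{\beta W}}{2\beta W}+\ln(2\beta n)-n(\beta-K)+\Big(\beta-K-\frac1n\Big)\delta-\frac{\delta^2}{2n^2}+O(\delta^3).\tag{4}$$
Since $\delta=O(1/K)$, the mixed model is a weak perturbation of the ordinary classical ferromagnet on the *full* lattice, taken at
$$\beta=K+\frac1n+\frac\eta K .\tag{5}$$
We choose $\eta$ below so that the perturbation cancels. In this way no plaquette interaction has to be expanded to two loops.

Give each bond unit conductance. Let $\mathcal L$ be the positive graph Laplacian, $R_{uv}$ the effective resistance, and $Y_{ef}=\nabla_e\nabla_f\mathcal L^{-1}$ the transfer current matrix, which is a projector. Sums over the whole lattice are taken per unit area.

The conductivity is $\varrho=\frac12\sum_e b_e^2$, so that $\tilde J=\varrho JSs$ and $p=2\pi\varrho$. We define lengths $\ell_u$ by the large-distance form
$$R_{uv}=\frac2p\Big[\ln\frac{|u-v|}{2\sqrt{\ell_u\ell_v}}+\gamma_E\Big]+o(1),\tag{6}$$
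and write $\ell$ for their value on classical sites. For unit bond length, the known resistances [10] give $\varrho=1$, $\ell=1/\sqrt{32}$ on the square lattice and $\varrho=1/\sqrt3$, $\ell=1/4$ on the honeycomb. Decoration halves $\varrho$ and leaves $\ell$ unchanged. This gives the columns $p$, $\ell$ and $\nu\ell^2$ of table I.

## III. Low temperature analysis

Write $\mathbf m=(\sqrt{1-\zeta^2}\cos\varphi,\sqrt{1-\zeta^2}\sin\varphi,\zeta)$, for which the measure $d\zeta\,d\varphi$ is flat. Following [4,9], we impose an imaginary twist
$$\nabla_e\varphi\to\nabla_e\varphi+\theta_e,\qquad\theta_e=\mathrm i\alpha_e,\qquad \alpha_e=\mathbf h\cdot\mathbf b_e .$$
Let $F(h)$ be the resulting change of $-\ln Z$ per unit area, kept to order $h^2$ including logarithms. We have $\sum_e\alpha_e^2=\varrho h^2$, and the barycentre condition makes $\alpha$ divergence free. By symmetry, $F$ may be averaged over the direction of $\mathbf h$.

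### A. The Renormalised Coupling

**Choice of $\eta$.** Orient the $n$ bonds at $q$ outwards, and let $C$ be the restriction of $Y$ to the zero-sum vectors on these bonds. The constant vector has eigenvalue 1. Hence $\operatorname{tr}C=nr-1=n/z$, where $r=1/n+1/z$ is the resistance across a bond (derived below).

To quadratic order $\delta=\frac12|\theta|^2+\theta\cdot\nabla\varphi+\delta_2$, where $\delta_2$ is quadratic in the fields and $\langle\delta_2\rangle=\operatorname{tr}C/K$. The terms of order $\theta^2$ in $\langle\delta\rangle$ and $\langle\delta^2\rangle$ are therefore $|\theta|^2/2$ and $(n/z+\kappa)|\theta|^2/K$, where, for a fixed bond $e$ at $q$,
$$\kappa=\sum_{f\ni q}\hat{\mathbf b}_e\cdot\hat{\mathbf b}_f\,Y_{ef}.$$
The $\delta$ terms of eq. (4) thus drop out of $F$ through order $1/K$ if
$$\eta=(n/z+\kappa)/n^2 .\tag{7}$$
For $n=2$ one has $\kappa=2/z$. For (b), $\kappa=1-2/\pi$, and for (d), $\kappa=1/2$.

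**Expansion of the action.** The classical action is $\beta(-\frac12\varrho h^2+V_2+V_3+V_4+\dots)$, with
$$V_2=\tfrac12\zeta(\mathcal L+\mathcal M)\zeta+\tfrac12\sum_e\cosh\alpha_e\,(\nabla_e\varphi)^2,$$
$$V_3=-\mathrm i\Big[\sum_u(D\varphi)_u\zeta_u^2+\tfrac16\sum_e\alpha_e(\nabla_e\varphi)^3\Big],$$
$$V_4=\sum_{e=(jq)}\cosh\alpha_e\Big[\tfrac18(\zeta_j^2-\zeta_q^2)^2-\tfrac14(\zeta_j^2+\zeta_q^2)(\nabla_e\varphi)^2-\tfrac1{24}(\nabla_e\varphi)^4\Big].$$
Here $\mathcal M$ is diagonal with $\mathcal M_{uu}=\frac12\sum_{e\ni u}\alpha_e^2$, and $(D\varphi)_u=\frac12\sum_{e\ni u}\alpha_e\nabla_e\varphi$. From here on, Gaussian averages use the weight $\mathrm e^{-V_2}$.

The propagator $G=(\mathcal L+\mathcal M)^{-1}$ tends to $K_0(h|u-v|)/p$ at large distance. Comparison with eq. (6) gives $G_{uu}=p^{-1}\ln(1/h\ell_u)+o(1)$.

On a bond $e=(jq)$ put
$$t_e=\langle(\nabla_e\zeta)^2\rangle,\quad t_e'=\langle(\nabla_e\varphi)^2\rangle,\quad d_e=G_{qq}-G_{jj},\quad\bar G=\tfrac12(G_{jj}+G_{qq}).$$
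The diagonal of $(\mathcal L+\mathcal M)G=1$ reads
$$\tfrac12\sum_{e\ni u}(t_e\pm d_e)+\mathcal M_{uu}G_{uu}=1,$$
with the upper sign on quantum sites. As $h\to0$, this gives $t_e\to r=1/n+1/z$ and $d_e\to d=1/n-1/z$. Hence $\bar G=L/p+d/2$, where $L=\ln(1/h\ell)$.

Now sum the diagonal equation over each species. Together with Foster's theorem, which says that $\sum_e t_e'\cosh\alpha_e$ does not depend on $h$, this gives
$$\sum_e(t_e-r)=-\varrho h^2\bar G,\qquad\sum_e(t_e'-r)=-\tfrac12\varrho h^2r,\qquad\sum_e(d_e-d)=-\tfrac12\varrho h^2d.\tag{8}$$

**One loop.** Applying $h\,\partial_h$ to $\frac12\operatorname{Tr}\ln(\mathcal L+\mathcal M)$ gives $\varrho h^2\bar G$. The $\varphi$ determinant contributes $\varrho h^2r/4$. The one-loop term of $F$ is therefore
$$\tfrac12\varrho h^2\Big(\bar G+\frac1{2p}+\frac r2\Big).$$

**Two loops.** Wick's theorem and eq. (8) give
$$\langle V_4\rangle=\sum_e\cosh\alpha_e\Big[\frac{\bar G(t_e-t_e')}2-\frac{t_e^2+t_e'^2}8+\frac{d_e^2}4\Big]
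=-\sum_e\frac1{nz}+\frac{\varrho h^2}2\Big[-\bar G^2+r\bar G-\frac{d^2}4\Big].\tag{9}$$
The tadpoles of $V_3$ vanish because $\alpha$ is divergence free. What remains is
$$-\tfrac12\langle V_3^2\rangle=\tfrac12\varrho h^2\big([\![G^2]\!]+\sigma/6\big),$$
where $G^2$ is squared entrywise and
$$\sigma=\sum_f\hat{\mathbf b}_e\cdot\hat{\mathbf b}_f\,Y_{ef}^3,\qquad[\![\Phi]\!]=\sum_{u,v}\omega_{uv}\Phi_{uv},\qquad\omega_{uv}=\frac1{4\varrho}\sum_{e\ni u,\ f\ni v}\mathbf b_e\cdot\mathbf b_f\,Y_{ef}.$$
The kernel $\frac12\varrho h^2\omega$ is the direction average of $D\mathcal L^{-1}D^T$, whose symbol at small $k$ is $\varrho(\mathbf h\cdot\mathbf k)^2/k^2$. Thus $[\![1]\!]=1$, and the averaging removes the $|u-v|^{-2}$ tail. We may then write $G_{uv}=\bar G-U_{uv}$ and take the limit $h\to0$ in $U$. When $d=0$, this limit is $U=R/2$.

The sum $[\![U]\!]$ can be found exactly. Conjugation by $\mathrm e^{\epsilon\mathbf h\cdot u}$ leaves $\operatorname{Tr}\ln(\mathcal L+\mathcal M)$ invariant. At order $\epsilon^2$ this gives
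$$2\operatorname{Tr}(GDGD^T)=\sum_{e=(jq)}\alpha_e^2G_{jq}=\varrho h^2(\bar G-r/2).$$
Replacing one $G$ by $\mathcal L^{-1}$ turns the left side into $\varrho h^2[\![G]\!]$, and adds $h^2\int\frac{d^2k}{(2\pi)^2}\frac{h^2}{(k^2+h^2)^2}=h^2/4\pi$. Therefore
$$2[\![U]\!]=r-1/p.\tag{10}$$

The $\bar G^2$ terms of the two diagrams cancel. Collecting the rest, and using $r+d=2/n$, we obtain
$$F=-\frac{h^2}{4\pi}\Big[p\Big(\beta-\frac1n\Big)-L-\frac12-\frac{L+pd/2+p^2X}{p\beta}+\dots\Big],\tag{11}$$
$$X=\Theta+\frac\sigma6-\frac{d^2}4,\qquad\Theta=[\![U^2]\!].$$

**Matching.** In the continuum, in $2-\epsilon$ dimensions, the same diagrams give
$$F=-\frac{h^2}{2}\Big[\frac1{g_0}-\frac{2G+\epsilon g_0G^2}{2-\epsilon}\Big],\qquad 2\pi G=\frac1\epsilon+\ln\frac\mu h+O(\epsilon).$$
Let $x=2\pi/g$ be the inverse $\overline{\rm MS}$ coupling at $\mu=1/\ell$. Subtracting the poles gives the known result [11]
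$$F=-\frac{h^2}{4\pi}\Big[x-L-\frac12-\frac{L+1/4}{x}+\dots\Big].\tag{12}$$
The logarithms in eqs. (11) and (12) agree on every regular lattice, which checks the calculation. Equating the constants and using eq. (5),
$$x=y+\frac{a-1/4}{y}+O(y^{-2}),\qquad a=\frac12-\frac{pd}2+p^2(\eta-X).\tag{13}$$
There is no term of order $y^0$: the shift $1/n$ due to the quantum spins cancels the one-loop shift of the classical model.

The running coupling obeys $dx/d\ln\mu=1+1/x+5/(4x^2)+\dots$ [12]. Hence $\mu/\Lambda=x^{-1}\mathrm e^x[1+1/(4x)+\dots]$. The mass gap $1/\xi=8\Lambda/\mathrm e$ [4] then gives
$$\xi=\frac{\mathrm e}8\,\ell\,\frac{\mathrm e^x}{x}\Big[1+\frac1{4x}+O(x^{-2})\Big].\tag{14}$$
With eq. (13), this is eq. (1).

**Arbitrary periodic lattices.** The one-loop calculation needs no symmetry. Allow unequal couplings and spin lengths by writing $J_eS_js_q/T=Kw_e$ with $w_e>0$. Use the $w_e$ as conductances, let $r_e$ be the resistance across $e$, and put $n_q=\sum_{e\ni q}w_e$.

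Place each site at the weighted barycentre of its neighbours, and choose linear coordinates in which $\sum_ew_e\mathbf b_e\mathbf b_e^T=\varrho\mathbb 1$. Equation (4) now gives the classical couplings $w_e(K+1/n_q)$. Through one loop, bond $e$ contributes to $F$
$$-\tfrac12w_e\alpha_e^2\Big[K+\frac1{n_q}-\frac{r_e}2-\frac{G_{jj}+G_{qq}}2-\frac1{2p}\Big].$$
The correction can be anisotropic. However, the inverse coupling is the square root of the determinant of the stiffness tensor, so only the trace of the correction matters at this order. In these coordinates eq. (1) therefore holds with relative error $O(1/y)$, with
$$\ln\ell=\frac1{2\varrho}\sum_{e=(jq)}w_eb_e^2\Big[\frac12\ln(\ell_j\ell_q)+p\Big(\frac1{n_q}-\frac{r_e}2\Big)\Big].\tag{15}$$

### B. The Lattice Sums

**Square lattice.** In Fourier space $Y$ is a projector of rank one, so $Y_{11}(v)=-Y_{22}(v)$ for $v\ne0$. Terms of $\sigma$ related by diagonal reflection cancel, leaving $\sigma=1/8$.

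The kernel is $\omega(k)=1-\sum_\mu\hat k_\mu^4/(4\hat k^2)$, where $\hat k_\mu=2\sin(k_\mu/2)$. This identifies $\Theta$ with the integral $G_1$ of [5], whose value is $1/48+1/(4\pi^2)$ [6].

As a check, apply eqs. (11), (12) and (14) to the purely classical square lattice. The correction to $\xi$ comes out as $(\pi/2-\pi^2/6-1/2)/(2\pi\beta)=-0.091/\beta$, the known three-loop value [5].

**Honeycomb lattice.** Group the bonds by their endpoint on one sublattice, and label their directions $\mathbf e_k$ with $k$ taken modulo 3. Between two distinct sites, the $3\times3$ block $Y_{kl}$ has zero row and column sums by current conservation. It also has zero trace, because $Y$ has constant rank in Fourier space.

Such a block has the form $Y_{kl}=P_{k-l}+P'_{k+l}$, with $P$ odd and $\sum P'=0$. It follows that $\sum_{kl}\mathbf e_k\cdot\mathbf e_l\,Y_{kl}^3=0$. Only the on-site block contributes, and
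$$\sigma=(2/3)^3-(1/6)^3=7/24 .$$

For the same reason, $\omega$ vanishes between distinct sites of one sublattice. Normalised per site, it equals $1/2$ at the origin. On the other sublattice,
$$\omega(v)=\tfrac16\sum_k\big[R(v-2\mathbf e_k)-R(v+\mathbf e_k)\big],$$
where $R(v)$ is the resistance between sites of opposite sublattices separated by $\pm v$. The exact resistances [10] begin with $\frac23$, $\frac{2\sqrt3}\pi$, $\frac73-\frac{2\sqrt3}\pi$, and lead to table II.

| $v^2$ | $R$ | total weight $\omega$ |
|---|---|---|
| 0 | 0 | 0.5 |
| 1 | 0.666667 | 0.346013 |
| 4 | 1.102658 | 0.269933 |
| 7 | 1.230676 | −0.155814 |
| 13 | 1.410631 | 0.083388 |
| 16 | 1.462569 | −0.034386 |
| 19 | 1.510853 | −0.025577 |
| 25 | 1.589369 | 0.019771 |
| 28 | 1.619601 | 0.018920 |

*Table II. The shells entering $\Theta$ on the honeycomb lattice.*

By eq. (10), for any constant $R_*$,
$$4\Theta=[\![(R-R_*)^2]\!]+2R_*(r-1/p)-R_*^2 .$$
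Choosing $R_*$ as the last resistance kept suppresses the oscillating remainder. Truncation at $v^2=19$, 25 and 28 gives $\Theta=0.08006$, $0.08007$ and $0.08007$. We take $\Theta\simeq0.08007$.

**Decorated lattices.** Let the subscript 0 refer to the undecorated lattice, so that $\varrho_0=2\varrho$ and $r_0=2/z$. The fields on classical sites have twice the undecorated covariance. The field on a quantum site is the mean of its two neighbours, denoted by a bar, plus an independent Gaussian $\varphi'$ or $\zeta'$ of variance $1/2$.

As sums over links $(jj')$, the two cubic vertices become
$$\sum_u(D\varphi)_u\zeta_u^2=\tfrac14\sum\alpha\Big[\nabla\varphi\Big(\zeta_j^2+\zeta_{j'}^2-\tfrac14(\nabla\zeta)^2+2\bar\zeta\zeta'+\zeta'^2\Big)-2\varphi'\bar\zeta\,\nabla\zeta\Big],$$
$$\sum_e\alpha_e(\nabla_e\varphi)^3=\sum\alpha\Big[\tfrac18(\nabla\varphi)^3+\tfrac32\varphi'^2\nabla\varphi\Big].$$

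The only new contraction is between $\frac12\sum\alpha\nabla\varphi\,(\zeta_j^2+\zeta_{j'}^2)$ and $\sum\alpha\nabla\varphi\,(\nabla\zeta)^2$. With undecorated propagators it equals $\varrho_0h^2\sigma_0/3$. To see this, apply
$$\nabla(\psi^3)=\tfrac32(\psi_j^2+\psi_{j'}^2)\nabla\psi-\tfrac12(\nabla\psi)^3$$
to the dipole potential $\psi=\nabla_f\mathcal L_0^{-1}$, and use $\sum\alpha\nabla(\psi^3)=0$.

Squaring the two vertices then gives
$$[\![G^2]\!]=4[\![G_0^2]\!]+2r_0\bar G_0-\frac{5\sigma_0}{24}-\frac{r_0^2}2+\frac{r_0}8,\qquad\sigma=\frac{\sigma_0+3r_0}4 .$$
Here $\bar G=2\bar G_0+d/2$ and $d=(1-r_0)/2$. The constant $\Theta$ is the value of the first expression at $\bar G=0$. Inserting it in eq. (13), with $\eta=r_0/2$, we obtain
$$a=\frac12+p^2\Big(\frac{3r_0^2}4+\frac{\sigma_0}6-4\Theta_0\Big).$$
This formula for (a) and (c), and eq. (13) for (b) and (d), give the column $a$ of table I.

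### C. The Magnetic Susceptibility

To first order, $\langle\mathbf m_j\cdot\mathbf m_{j'}\rangle=1-R_{jj'}/K$. The renormalised continuum field $\mathbf n$ has the correlation $1-(2/x)[\ln(\mu|v|/2)+\gamma_E]$ at separation $v$. By eq. (6), these coincide at $\mu=1/\ell$. Thus $\mathbf m_j$ represents $\mathbf n$ with normalisation $1+O(K^{-2})$.

The conditional mean of a quantum spin is $-s\sum_{j\sim q}\mathbf m_j/W_q$. Its normalisation has the extra factor $1+\langle\delta\rangle/n=1+1/(zK)$. With Zeeman factors $g_1$ and $g_2$, the moment per classical spin is therefore
$$M=g_1S-\frac{g_2s}{n}\Big(z+\frac1K\Big).\tag{16}$$
We assume that $M\neq0$ at $T=0$. For ferromagnetic coupling the minus sign becomes a plus.

The correlation function of $\mathbf n$ has logarithmic derivative $-2/x+O(x^{-3})$ with respect to $\mu$ [12]. Integrating along the flow of $x$ gives
$$\int d^2v\,\langle\mathbf n(0)\cdot\mathbf n(v)\rangle=A\,\xi^2x^{-2}\big[1-2/x+O(x^{-2})\big],$$
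with $A$ universal. This is eq. (2). Form factor methods give $A\simeq3\pi^3$ [13], but comparisons between lattices do not need this value. The leading term of eq. (2) also holds on an arbitrary periodic lattice, with $\ell$ from eq. (15) and $M$ the ground state moment per classical spin.

At equal $T/\tilde J$, the values of $\chi T/M^2$ on different lattices therefore do not approach each other. Their ratios tend to those of $\nu\ell^2$:
$$\text{(a) : (b) : (c) : (d)}=2:1:\frac{16}{3\sqrt3}:\frac{8}{3\sqrt3}.$$
The quantity that does collapse is $\chi T/(\nu\ell^2M^2)$, plotted against the variable $x$ of eq. (13). The remaining relative spread is $O(y^{-2})$.

The ferrimagnetic minimum can also be located without mean field theory. For $s=1/2$, the convergent high temperature expansion of the weights $\cosh KW_q$ gives
$$\frac{3\chi T}{\mu_B^2}=g_1^2S^2\Big[1+\frac{z(n-1)}3K^2+O(K^4)\Big]-g_1g_2S\big[zK+O(K^3)\big]+g_2^2\Big[\frac{3z}{4n}+O(K^2)\Big].$$
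For large $S$ the minimum lies at $K=O(1/S)$, inside the domain of convergence, and
$$T_{\min}=\frac{g_1}{g_2}\,\frac{n-1}3\,JS^2\,\big[1+O(S^{-2})\big].\tag{17}$$
For $g_1=g_2$, the mean field value $nJS^2/3$ of [1] is thus asymptotically too large by the factor $n/(n-1)$.

### D. The Specific Heat

With $N_C$ classical spins, write
$$\ln Z/N_C=zK-\ln K+\text{const}+f_1/K+f_2/K^2+\dots,$$
so that $c_V=1+2f_1/K+6f_2/K^2+\dots$

Use eq. (4) with $\beta=K+1/n$, and eq. (9) at $h=0$. Since $\beta^2\langle\delta^2\rangle\to(n/z)^2+\operatorname{tr}C^2$, we find
$$\frac{\ln Z}{N_C}=z\beta-\ln\beta+\text{const}+\frac1{n\beta}+\frac1{\beta^2}\Big[f_2^{\rm cl}-\frac z{2n^3}\Big(\frac{n^2}{z^2}+\operatorname{tr}C^2\Big)\Big]+\dots,\tag{18}$$
where $f_2^{\rm cl}$ is the three-loop coefficient of the classical model. The $1/K$ terms of $-\ln\beta$ and $1/(n\beta)$ cancel. Hence **$f_1=0$ on every regular lattice**, whereas the classical Heisenberg model has a term linear in $T$. This gives eq. (3), with $c=6p^2f_2$.

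**The classical coefficient.** On the plain square or honeycomb lattice, define
$$\sigma_4=\sum_fY_{ef}^4,\qquad B=\frac{z(2r_0^3+\sigma_4)}{48},\qquad\tau=\sum_vQ_{uv}Q_{vu},$$
where $Q_{uv}=\frac14\sum_{u'\sim u}(R_{u'v}-R_{uv})^2$.

For the O($N$) model, the three-loop coefficient per site is a polynomial in $N$ of degree at most three, and it vanishes at $N=1$. Two limits determine it:

- For $N=2$, expanding the cosine gives $-r_0^3/48+(24\sigma_4+72r_0^3)/1152$ per bond, that is $B/2$ per site.
- The spherical model has no power corrections, so there is no $N^3$ term. The next order in $1/N$ is $-\frac12\operatorname{Tr}\ln$ of the matrix with entries $(1-NR_{uv}/2\beta)^2$. Its power corrections are those of $-\frac12\operatorname{Tr}\ln(1-NQ/2\beta)$, so the $N^2$ coefficient is $\tau/16$.

The polynomial is therefore $(N-1)B/2+(N-1)(N-2)\tau/16$. At $N=3$ it equals $B+\tau/8$.

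On the square lattice, $\sigma_4=1/\pi-1/4$ and $\tau=0.0958876$ [5,6], and the polynomial reproduces the known three-loop energy [5]. On the honeycomb,
$$\sigma_4=(2/3)^4+4(1/6)^4+4(2/3-\sqrt3/\pi)^4+\dots\simeq0.2016 .$$
The sites with $|u-v|^2\le19$ contribute $0.2115$ to $\tau$. The tail, where $Q\simeq9/(8\pi^2|u-v|^2)$, brings this to $\tau\simeq0.2131$.

**Alternating lattices.** Here $f_2^{\rm cl}=2B+\tau/4$, and eq. (18) gives
$$f_2=2B+\frac\tau4-\frac{2+\operatorname{tr}C^2}{2n^2}.\tag{19a}$$
For (b), $\operatorname{tr}C^2=2(1-2/\pi)^2+(4/\pi-1)^2$. For (d), $\operatorname{tr}C^2=1/2$.

**Decorated lattices.** It is quicker to work with the classical spins alone. With $E=1-\mathbf m_j\cdot\mathbf m_{j'}$ and $\beta_0=K/2$, the action of a link is
$$K\delta=\beta_0\big(E+E^2/8+E^3/32+\dots\big).$$
To leading order, $\beta_0E$ is an exponential variable of mean $r_0$. Thus $\beta_0^3\langle E^3\rangle\to6r_0^3$, and the variance per link of $\beta_0^2\sum E^2$ tends to $4\sigma_4+16r_0^3$.

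We also need $\langle E^2\rangle$ to order $\beta_0^{-3}$ in the standard model, where $\langle E\rangle=r_0/\beta_0+r_0^2/(4\beta_0^2)+\dots$ In terms of the transverse components $\boldsymbol\pi$,
$$E=\tfrac12(\nabla\boldsymbol\pi)^2+\tfrac18\big(\nabla(\boldsymbol\pi^2)\big)^2+\dots$$
The leading part of $E^2-4r_0E/\beta_0$ is a normal-ordered quartic plus a constant, and its next part has zero Gaussian mean. The $\beta_0^{-3}$ coefficient of its average thus comes only from the full contraction with the quartic vertex. This equals $-2\sum_f\big(\nabla_f(\psi^2)\big)^2$, with $\psi=\nabla_e\mathcal L_0^{-1}$.

The identities
$$4\nabla\psi\,\nabla(\psi^3)=3\big(\nabla(\psi^2)\big)^2+(\nabla\psi)^4,\qquad\sum_f\nabla_f\psi\,\nabla_f(\psi^3)=r_0^3/4$$
give $\sum_f\big(\nabla_f(\psi^2)\big)^2=(r_0^3-\sigma_4)/3$. Therefore
$$\langle E^2\rangle=\frac{2r_0^2}{\beta_0^2}+\frac{r_0^3+2\sigma_4}{3\beta_0^3}+\dots$$

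The $\beta_0^{-2}$ coefficient of $\ln Z$ per link is consequently shifted by
$$-\frac{r_0^3+2\sigma_4}{24}-\frac{3r_0^3}{16}+\frac{\sigma_4+4r_0^3}{32}=-\frac5{96}(2r_0^3+\sigma_4),$$
which is $-5B/4$ per site. Adding $B+\tau/8$ and converting to $K$, we obtain
$$f_2=\tau/2-B.\tag{19b}$$

Equations (19a) and (19b) give $6f_2=0.129$, $0.0236$, $0.341$ and $0.082$ for lattices (a)–(d), and hence the last column of table I. The four values of $c$ are close but distinct.

For $s=1/2$, the term subtracted in [1] is $(z/n)K^2\langle W^2\operatorname{sech}^2KW\rangle$ per classical spin, averaged over independent spins. For $n=2$ the density of $W$ is $W/2$, and this term behaves as $9z\zeta(3)/(32K^2)$. For $n=3$ and $4$ it is $O(K^{-3})$.

After the subtraction, the coefficients of $y^{-2}$ become $-12.1$, $0.93$, $-2.2$ and $1.08$. The subtracted curves approach 1 from opposite sides, so their collapse can only be approximate.

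### E. Quantum Fluctuations of the Large Spin

Now let $S$ be the quantum number of a large but finite spin, and keep $\gamma=Js/T$ fixed. As in Hasenfratz's treatment of the antiferromagnet [9], the one-loop $F$ is given by linear spin wave theory. It consists of the ground state energy divided by $T$ and the thermal magnon sum.

The first correction to the classical ground state energy comes from pair creation on a bond. The amplitude is $J\sqrt{Ss}\cos^2(\theta_e/2)$, and the energy denominator is $JS\sum_{e\ni q}\cos\theta_e+O(J)$. The correction per quantum site is therefore
$$-Js\,\frac{\sum_{e\ni q}\cos^4(\theta_e/2)}{\sum_{e\ni q}\cos\theta_e}+O(J/S).$$
The displayed ratio has no $\theta^2$ term. The stiffness is thus $\varrho JSs$, with relative error $O(S^{-2})$.

The optical magnons have energy of order $JS$ and are frozen out. The acoustic magnons have energy $\varepsilon=Js\lambda$, where $\lambda$ runs over the spectrum of $\mathcal L_C$, the Laplacian with the quantum sites eliminated.

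Averaging over the direction of $\mathbf h$ replaces each $\alpha_e^2$ by $\alpha^2=\varrho h^2/(\nu z)$. From $V_2$, the twist then changes the quadratic forms of $\varphi$ and $\zeta$ by $\frac12\alpha^2\mathcal L_C$ and $\frac12\alpha^2(2z-\mathcal L_C)$. To first order, every acoustic energy is shifted by the same amount, $\frac12Jsz\alpha^2$.

Split $\ln(1-\mathrm e^{-\varepsilon/T})$ into $\ln(\varepsilon/T)$ and a smooth remainder. The first part gives the one-loop term $h^2(L+\frac12)/4\pi$ of the mixed model. In the remainder, the first-order shift suffices. The net effect is to replace $\ell$ by
$$\ell(T)=\ell\,\exp\Big\{p\Big\langle\frac1\lambda-\frac{\gamma}{\mathrm e^{\gamma\lambda}-1}\Big\rangle_\lambda\Big\},\tag{20}$$
where the average is over the spectrum of $\mathcal L_C$. With this length and $y=p\gamma S$, eqs. (1) and (2) describe the fully quantum ferrimagnet, with relative error $O(1/S)$ at fixed $\gamma$.

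Both limits of eq. (20) can be checked:

- For $\gamma\ll1$, the exponent is $p\gamma/2-p\gamma^2z(n-1)/(12n)+\dots$ The first term replaces $S$ by $S+\frac12\simeq\sqrt{S(S+1)}$, which is the prescription of [1]. The second term is the leading error of that prescription.
- For $\gamma\gg1$, $\ell(T)$ tends to $\sqrt{\gamma\varrho/\nu}$, the thermal magnon wavelength. Equation (1) then becomes the known formula for quantum ferromagnets [14], and the prefactor of $\chi T$ changes from $T^4$ to $T^3$.

## IV. Conclusion

At low temperature the lattice enters the magnetic correlations of a mixed spin magnet through a length $\ell$ as well as through the stiffness. Both are properties of the associated resistor network, for any periodic geometry. On regular lattices one further number, $a$, fixes the first correction. The rescaling proposed in [1] gives the correct exponential growth of the susceptibility, but misses amplitude ratios as large as three.

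The specific heat has no linear term on any regular lattice, and its quadratic term varies little among the four lattices when expressed in $T/\tilde J$. This helps to explain why the specific heat curves look universal although they are not exactly so.

These formulas are asymptotic. We have not calculated the $O(y^{-2})$ terms of $\xi$ and $\chi$, nor determined the temperature below which they are negligible. In a real compound the formulas apply only above the temperature at which anisotropy or interlayer coupling becomes important.
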